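\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[A cyclic symmetry of the class number of $U_n(q)$]
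{A hidden cyclic symmetry of the class number\\ of the unitriangular groups $U_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k(U_n(q))$ be the number of conjugacy classes of the unitriangular group over $\F_q$. For all $n$ and $q$ we express $k(U_n(q))$ as a sum over vector bundles on the weighted projective line of type $(2,3,n)$. The sum has a cyclic symmetry of order $n$. We deduce that
$k(U_n(q))\equiv q^{\lfloor n/6\rfloor} \pmod \ell$
whenever $n$ is a power of a prime $\ell\ge5$. We also show that the graded coadjoint orbits are counted by an explicit polynomial in $q$. As a consequence, Higman's polynomiality conjecture holds for every $n$ to first order at $q=1$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Fix a prime $p$ and a power $q$ of $p$. We write $U_n(q)$ for the group of upper unitriangular $n\times n$ matrices over $\F_q$, and $k(H)$ for the number of conjugacy classes of a finite group $H$. The conjecture attributed to G.~Higman \cite{Higman} says that, for fixed $n$, the number $k(U_n(q))$ is an integer polynomial in $q$. It has been checked by computer for $n\le13$ by A.~Vera-L\'opez and J.M.~Arregi \cite{VA} and for $n\le16$ by I.~Pak and A.~Soffer \cite{PS}.

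Closely related groups behave less well. For the Sylow $p$-subgroups of Chevalley groups of small rank, S.M.~Goodwin and G.~R\"ohrle \cite{GR} obtained polynomials in good characteristic. But F.~Himstedt, T.~Le and K.~Magaard \cite{HLM} found that in type $D_4$ the class number depends on the parity of $q$. Z.~Halasi and P.P.~P\'alfy \cite{HP} showed that polynomiality fails for pattern subgroups of $U_n(q)$. Pak and Soffer proved that a non-polynomial pattern group contributes to $k(U_{59}(q))$, and conjectured that such contributions do not cancel. So the question is whether the total $k(U_n(q))$ has a structure which its pieces lack.

In this article we show that it does. Our main result, Theorem~\ref{thm:main}, gives a family of exact formulas
\[
k(U_n(q))=\sum_E\,(q-1)^{n-s(E)}\,k(U(E)).
\]
Here $E$ runs over certain vector bundles of rank $n$ on the weighted projective line of type $(2,3,n)$, the integer $s(E)$ is the number of indecomposable summands of $E$, and $U(E)$ is the Sylow $p$-subgroup of $\Aut(E)$. The set of bundles depends on $n$ real weights. For one choice the sum has the single term $k(U_n(q))$. For another choice every $U(E)$ has nilpotency class less than $n/6$, and the sum has a cyclic symmetry of order $n$. There are two consequences, valid for all $q$.

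\begin{itemize}
\item If $n$ is a power of a prime $\ell\ge5$, then
\[
k(U_n(q))\equiv q^{\lfloor n/6\rfloor}\pmod \ell .
\]

\item Higman's conjecture is equivalent to the polynomiality of the numbers $I_n(q)$ of indecomposable coadjoint orbits of the Borel subgroups of $\GL_n(\F_q)$. Theorem~\ref{thm:graded} shows that the graded orbits among these are counted by an explicit integer polynomial $G_n(q)$, and that
\[
I_n(q)\equiv G_n(1)\pmod{q-1}.
\]
\end{itemize}

The second congruence is what we mean by Higman's conjecture to first order at $q=1$. The dependence on the characteristic found in \cite{HLM} occurs at exactly this order; see the remark after Corollary~\ref{cor:min}. We do not decide Higman's conjecture itself.

The weight type $(2,3,n)$ has appeared near this problem before. L.~Hille and G.~R\"ohrle \cite{HR} described orbits of parabolic subgroups by modules over the Auslander algebra of a truncated polynomial ring. C.M.~Ringel and P.~Zhang \cite{RZ} related this algebra to invariant subspaces of nilpotent operators. D.~Kussin, H.~Lenzing and H.~Meltzer \cite{KLM} identified the category of graded invariant subspaces with a factor category of the vector bundles of type $(2,3,n)$. Our description of the graded orbits is in the spirit of these results, but does not use them. The method of counting bundles with nilpotent endomorphisms by means of Serre duality comes from O.~Schiffmann \cite{Sch}, and the polynomiality of $G_n$ rests on theorems of Schiffmann and A.~Mellit \cite{M1,M2}.

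As far as we know, the formula for the full class number, its symmetry and the two congruences are new. A trace of the symmetry can be seen in recent work of M.Y.~Lim \cite{Lim}, whose lower bound for $k(U_n(q))$ has leading coefficient $n/\gcd(n,6)$ for $n\ne7$.

Section~\ref{sec:setup} collects notation and standard facts. In Section~\ref{sec:tools} we develop our tools: masses, an exchange lemma and the rotation. In Section~\ref{sec:main} we use them to prove the formula and the congruence modulo $\ell$, and then turn to polynomiality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Notation and Setup}\label{sec:setup}

Everything is defined over $\F_q$, and there is no restriction on $p$. Sums over bundles are sums over isomorphism classes.

\subsection{The weighted projective line}

Let $S=\F_q[u,v]$ be graded by $\deg u=2$ and $\deg v=3$. Thus $S_0=\F_q$, $S_1=0$ and $S_d\ne0$ for $d\ge2$. Let $Y$ be the weighted projective line of type $(2,3)$. Its coherent sheaves are the finitely generated graded $S$-modules modulo those of finite length.

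The element $\Delta=v^2-u^3\in S_6$ vanishes at a single ordinary point $\infty$ of $Y$. Evaluation at $(u,v)=(1,1)$ identifies the fibre of each $\cO(d)$ at $\infty$ with $\F_q$. We put $\deg\cO(d)=d$. The following facts are standard; see \cite{GL,Lenzing}.

\begin{enumerate}
\item[(Y1)] Every vector bundle on $Y$ is a direct sum of line bundles $\cO(d)$, and $\Hom(\cO(d),\cO(e))=S_{e-d}$.

\item[(Y2)] Cohomology is computed by the \v Cech complex of the two charts $u\ne0$ and $v\ne0$. On each chart, exact sequences of vector bundles split and evaluation of sections at $\infty$ is surjective. Serre duality holds with dualizing sheaf $\cO(-5)$, and $H^1(\cO(-5))$ is spanned by $u^{-1}v^{-1}$.

\item[(Y3)] Vector bundles on $Y$ are the same as vector bundles on $\mathbb P^1=\operatorname{Proj}\F_q[u^3,v^2]$ with a flag of two steps at the point $v^2=0$ and a flag of three steps at the point $u^3=0$. Steps may be zero. Twisting by $\cO(6)$ corresponds to twisting by $\cO_{\mathbb P^1}(1)$.
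\end{enumerate}

\subsection{Flagged bundles}

A \textit{flagged bundle} $E$ is a vector bundle $V$ on $Y$ with subspaces
$0=F_0\subseteq F_1\subseteq\dots\subseteq F_n=V_\infty$ of its fibre at $\infty$. Morphisms must preserve each $F_i$. Flagged bundles are the vector bundles on the weighted projective line of type $(2,3,n)$. We write $E(d)$ for the twist of $E$ by $\cO(d)$.

A sequence of flagged bundles is \textit{exact} if it is exact on the underlying bundles and on each $F_i$. Subbundles and quotient bundles carry the induced flags. Let $\cH(E,E')$ be the vector bundle of local homomorphisms $E\to E'$ preserving the flags. By (Y2), short exact sequences of flagged bundles split on both charts. Hence $\cH$ is exact in each argument, and
\[
\Hom(E,E')=H^0(\cH(E,E')),\qquad \Ext^1(E,E')=H^1(\cH(E,E')).
\]

\begin{defi}
The \emph{support} of $E$ is $\supp E=\{i\mid F_i\ne F_{i-1}\}$. We call $E$ \emph{thin} if $\dim F_i/F_{i-1}\le1$ for all $i$, and \emph{full} if $\dim F_i/F_{i-1}=1$ for all $i$.
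\end{defi}

The factors of a filtration of a thin bundle are thin and have disjoint supports. Let $L(i,d)$ be the line bundle $\cO(d)$ with support $\{i\}$. Then
\begin{equation}\label{eq:hom}
\Hom(L(i,d),L(j,e))=\begin{cases}S_{e-d}&\text{if }j\le i,\\ \Delta S_{e-d-6}&\text{if }j>i.\end{cases}
\end{equation}

\subsection{Weights and slopes}

A \textit{weight} is a vector $w\in\R^n$ with $w_1>w_2>\dots>w_n>w_1-6$. The slope of a nonzero flagged bundle is
\[
\mu_w(E)=\frac{\deg V+\sum_i w_i\dim F_i/F_{i-1}}{\operatorname{rank}V}.
\]
Up to a positive factor and an additive constant, this is the usual slope of a parabolic bundle \cite{MS}. So $E$ has a unique Harder--Narasimhan filtration, whose factors are semistable of strictly decreasing slopes. We call them the \textit{HN factors} of $E$, and their slopes the \textit{HN slopes}.

The largest HN slope is the largest slope of a subbundle. The smallest is the smallest slope of a quotient bundle. If every HN slope of $E$ exceeds every HN slope of $E'$, then $\Hom(E,E')=0$. Twisting by $\cO(1)$ adds $1$ to all slopes.

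\subsection{Coadjoint orbits}\label{subsec:coad}

Let $\fg$ be the algebra of $n\times n$ matrices, $\fb$ the subalgebra of upper triangular matrices and $B=\fb^\times$. The space $\fg/\fb$ is dual to the space of strictly upper triangular matrices. Hence $U_n(q)$ has exactly $k(U_n(q))$ orbits on it; see \cite[Section~3]{PS}. We represent elements of $\fg/\fb$ by strictly lower triangular matrices.

The stabilizer in $B$ of $f\in\fg/\fb$ is the unit group of the algebra
\[
\End(f)=\{g\in\fb\mid gf-fg\in\fb\}.
\]
The diagonals of the elements of $\End(f)$ form an algebra isomorphic to $\F_q^s$ for some $s$. The $B$-orbit of $f$ then consists of $(q-1)^{n-s}$ orbits of $U_n(q)$. We call $f$ \textit{indecomposable} if $s=1$, and write $I_n(q)$ for the number of $B$-orbits of indecomposable elements.

For any $f$, a complete set of $s$ orthogonal primitive idempotents of $\End(f)$ can be conjugated by $B$ into diagonal form. Then $f$ becomes a direct sum of indecomposable elements on the blocks of a set partition of $\{1,\dots,n\}$. By the Krull--Schmidt theorem, the partition and the orbits of the summands are unique. Therefore
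\begin{equation}\label{eq:exp}
k(U_n(q))=\sum_{\pi}\ \prod_{\beta\in\pi}(q-1)^{|\beta|-1}I_{|\beta|}(q),
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$.

Since the $I_m(q)$ are integers, induction on $m$ and division by the monic polynomial $(q-1)^{m-1}$ give the following. Higman's conjecture holds for all $m\le n$ if and only if $I_1,\dots,I_n$ are integer polynomials in $q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Masses, exchange and rotation}\label{sec:tools}

We attach a mass to each thin bundle. We then show that total masses do not change when a subbundle is exchanged for a twisted quotient, or when the flag is rotated.

\subsection{Masses}

Let $E$ be thin. The action on the spaces $F_i/F_{i-1}$ is an algebra homomorphism $\End(E)\to\F_q^{\supp E}$. Its image is isomorphic to $\F_q^{s(E)}$ for some integer $s(E)$. The characteristic polynomial of an endomorphism has coefficients in $S_0=\F_q$, so it can be computed at $\infty$. Hence the kernel $R(E)$ is exactly the set of nilpotent endomorphisms.

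It follows that $s(E)$ is the number of indecomposable summands of $E$, and that an indecomposable thin bundle is absolutely indecomposable. The group $U(E)=1+R(E)$ is the Sylow $p$-subgroup of $\Aut(E)$ and has index $(q-1)^{s(E)}$.

\begin{defi}
The \emph{mass} of a thin bundle $E$ is
\[
m(E)=\frac{|\{(x,y)\in R(E)\times R(E)\mid xy=yx\}|}{|\Aut(E)|}=\frac{k(U(E))}{(q-1)^{s(E)}}.
\]
\end{defi}

The second equality holds because a finite group $H$ has $|H|\,k(H)$ commuting pairs.

\subsection{The exchange lemma}

\begin{lemma}\label{la:exchange}
Let $T$ and $Q$ be thin bundles with disjoint supports.
\begin{enumerate}
\item[(a)] The formula $(a,b)\mapsto\tr(ab)/\Delta$ defines a perfect pairing
\[
\cH(Q,T)\times\cH(T(-1),Q)\to\cO(-5).
\]
In particular, $\Ext^1(Q,T)$ is dual to $\Hom(T(-1),Q)$.

\item[(b)] Suppose that $\Hom(T,Q)=0$ and $\Hom(Q,T(-1))=0$. Then
$\sum_E m(E)=\sum_{E'}m(E')$, where $E$ and $E'$ run over the bundles which admit exact sequences
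\[
0\to T\to E\to Q\to0,\qquad 0\to Q\to E'\to T(-1)\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The trace $\tr(ab)$ is a local section of $\cO(1)$, and the claim is clear away from $\infty$. Near $\infty$ choose bases of $T$ and $Q$ adapted to the flags and indexed by the supports. Let $i\in\supp T$ and $j\in\supp Q$, so that $i\ne j$. The flag conditions require exactly one of the entries $a_{ij}$ and $b_{ji}$ to be divisible by $\Delta$, and leave the other free. So the pairing is defined and perfect at $\infty$ as well. The last statement is Serre duality.

\smallskip

(b) The sum $\sum_E m(E)$ counts the isomorphism classes of triples $(E,x,y)$, where $x,y$ are commuting nilpotent endomorphisms, with weights $1/|\Aut(E,x,y)|$. Since $\Hom(T,Q)=0$, every morphism between two of the bundles $E$ maps $T$ into $T$. So a triple induces commuting nilpotent pairs $(x_T,y_T)$ on $T$ and $(x_Q,y_Q)$ on $Q$.

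Fix these two pairs and put $\cH=\cH(Q,T)$. Define $d_xa=x_Ta-ax_Q$ and $d_ya=y_Ta-ay_Q$, and consider the complex
\[
K:\quad \cH\xrightarrow{\ g\,\mapsto\,(d_xg,\,d_yg)\ }\cH\oplus\cH\xrightarrow{\ (a,b)\,\mapsto\, d_xb-d_ya\ }\cH
\]
in degrees $0,1,2$. Put $h^i(K)=\dim\HH^i(K)$.

Take an extension of $(Q,x_Q,y_Q)$ by $(T,x_T,y_T)$ and split the underlying flagged bundles on both charts. On each chart, $x$ and $y$ are given by their off-diagonal blocks $a$ and $b$, and $xy=yx$ means $d_xb=d_ya$. The two splittings differ on the overlap by a section $g$ of $\cH$, and the two pairs $(a,b)$ differ by $(d_xg,d_yg)$. These data are exactly a \v Cech $1$-cocycle of $K$. Changing the splittings adds a coboundary, and nilpotency of $x$ and $y$ is automatic. So the extensions are classified by $\HH^1(K)$. The automorphisms of an extension which induce the identity on $T$ and $Q$ form the group $\HH^0(K)$.

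Dividing by the action of $\Aut(T)\times\Aut(Q)$, we obtain
\[
\sum_E m(E)=\frac1{|\Aut(T)|\,|\Aut(Q)|}\sum_{(x_T,y_T),\,(x_Q,y_Q)}q^{\,h^1(K)-h^0(K)} .
\]
Since $\End(T(-1))=\End(T)$, the same formula holds for $\sum_{E'}m(E')$, with $K$ replaced by the analogous complex $K'$ built on $\cH(T(-1),Q)$.

Under the pairing in (a), the adjoints of $d_x$ and $d_y$ are the negatives of the corresponding maps for $K'$. Thus $K'$ is isomorphic to the dual of $K$, twisted by $\cO(-5)$ and placed in degrees $0,1,2$. Serre duality gives $h^i(K')=h^{3-i}(K)$. The Euler characteristic of $K$ is $\chi(\cH)-2\chi(\cH)+\chi(\cH)=0$. Hence
\[
h^1(K)-h^0(K)=h^2(K)-h^3(K)=h^1(K')-h^0(K'),
\]
and the two sums agree term by term.
\end{proof}

\subsection{Rotation}\label{subsec:rot}

In the rest of this section we use the \textit{balanced weight} $w^\circ$, given by $w^\circ_i=-6i/n$.

For a flagged bundle $E$ and $0\le i\le n$, let $V^{(i)}\subseteq V$ be the sheaf of sections whose value at $\infty$ lies in $F_i$. Then $V^{(n)}=V$ and $V^{(0)}=\Delta V(-6)$. Extend this to a chain indexed by $\Z$ by the rule $V^{(i-n)}=\Delta V^{(i)}(-6)$. Flagged bundles are the same as such periodic chains. Let $\rho E$ be the flagged bundle whose chain has $i$-th term $V^{(i-1)}$.

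The functor $\rho$ is the usual shift of a parabolic structure. It is an exact autoequivalence, it commutes with twists, and $\rho^nE\cong E(-6)$. It moves the $i$-th step of the flag to position $i+1$ modulo $n$, and lowers $\deg V$ by $6\dim F_n/F_{n-1}$. Therefore
\begin{equation}\label{eq:rho}
\mu_{w^\circ}(\rho E)=\mu_{w^\circ}(E)-6/n .
\end{equation}
In particular, $\rho$ respects Harder--Narasimhan filtrations.

\begin{defi}
A \emph{type} $\tau$ is a set of semistable thin bundles, each taken up to isomorphism and twist, whose supports partition $\{1,\dots,n\}$ and whose slopes are distinct modulo $\Z$.
\end{defi}

Let $c\in\R$. Every member of $\tau$ has a unique twist with slope in $[c,c+1)$. Let $M_c(\tau)$ be the sum of the masses of the bundles whose HN factors are exactly these twists. The sum is finite, and $(q-1)^nM_c(\tau)$ is a positive integer. The functor $\rho$ defines an action of $\Z/n\Z$ on the set of types.

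\begin{proposition}\label{prop:rot}
The number $M(\tau)=M_c(\tau)$ does not depend on $c$, and $M(\rho\tau)=M(\tau)$.
\end{proposition}

\begin{proof}
As $c$ decreases, the chosen twists change one at a time. At each change, the factor $T$ of largest slope is replaced by $T(-1)$, which becomes the factor of smallest slope. Let $Q$ be any bundle whose HN factors are the remaining ones. Its HN slopes lie strictly between the slopes of $T(-1)$ and $T$. So Lemma~\ref{la:exchange}(b) applies to $T$ and $Q$, and summing over $Q$ proves the first claim. By \eqref{eq:rho} we have $M_{c-6/n}(\rho\tau)=M_c(\tau)$, which gives the second.
\end{proof}

\subsection{The invariant type}\label{subsec:inv}

Assume that $n\ge5$ is prime to $6$, and put $r=\lfloor n/6\rfloor$. Then $6/n$ has order $n$ in $\R/\Z$. By \eqref{eq:rho}, a type fixed by $\rho$ has $n$ distinct slopes, so it consists of $n$ line bundles. Up to twist, a thin line bundle is determined by its support. Hence there is exactly one fixed type, namely
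\[
\tau_0=\{L(1,0),\dots,L(n,0)\}.
\]

We compute its mass in terms of periodic matrices. Let $\cP_m$ be the space of $\Z\times\Z$ matrices $(a_{ij})$ over $\F_q$ with $a_{i+n,j+n}=a_{ij}$ for all $i,j$ and $a_{ij}=0$ for $j-i<m$. Then $\cP=\bigcup_{m\in\Z}\cP_m$ is an algebra. Let $e_{ij}=e_{i+n,j+n}$ denote its periodic matrix units, and put
\[
J=\cP_1/\cP_{r+1}.
\]

\begin{proposition}\label{prop:band}
We have $(q-1)^nM(\tau_0)=k(1+J)$.
\end{proposition}

\begin{proof}
For $i\in\Z$ put $d_i=\lceil 6i/n\rceil$ and $\mu_i=d_i-6i/n$. For $1\le i\le n$ we have $1\le d_i\le6$, and $L_i=L(i,d_i)$ has slope $\mu_i\in[0,1)$. So $M(\tau_0)$ is the total mass of the bundles with HN factors $L_1,\dots,L_n$.

\medskip

\noindent\textit{Step 1: a linear model.}
A \textit{hexagon} is a vector space $W=W_1\oplus\dots\oplus W_6$ with linear maps $\xi_s:W_s\to W_{s+1}$, where indices are read modulo $6$, and with a flag in each $W_s$. The steps of the flag in $W_s$ are indexed by the $i\in\{1,\dots,n\}$ with $d_i=s$. Morphisms preserve the flags and commute with $\xi=\sum_s\xi_s$. Exact sequences must be exact on every step.

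For two hexagons, $\Hom(W,W')$ and $\Ext^1(W,W')$ are the kernel and cokernel of
\[
\bigoplus_s\Hom_{\mathrm{flag}}(W_s,W'_s)\to\bigoplus_s\Hom(W_s,W'_{s+1}),\qquad g\mapsto\xi'g-g\xi .
\]
So a short exact sequence in either argument gives a six-term exact sequence for $\Hom$ and $\Ext^1$, with zeros at both ends. The same holds for flagged bundles.

We define a flagged bundle $\Phi(W)$ as follows. Take $\bigoplus_s\cO(s)\otimes W_s$ on each chart and glue the two copies by $1+u^{-1}v^{-1}\xi_6$. Identify the fibre at $\infty$ with $W$ through the first chart. Let $F_i$ be the image under $1+\xi_1+\dots+\xi_5$ of the sum of $W_1\oplus\dots\oplus W_{d_i-1}$ and the $i$-th step in $W_{d_i}$. Then $\Phi$ is an exact linear functor. It sends the one-dimensional hexagon $C_i$, whose flag jumps at $i$, to $L_i$.

We compare $\Hom$ and $\Ext^1$ on these objects. By \eqref{eq:hom}, both $\Hom(C_i,C_j)$ and $\Hom(L_i,L_j)$ are $\F_q$ if $d_i=d_j$ and $j\le i$, and are zero otherwise. Clearly $\Phi$ identifies them.

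The space $\Ext^1(C_i,C_j)$ is $\F_q$ if $d_j\equiv d_i+1\pmod6$, and zero otherwise. We have $\Ext^1(L_i,L_i)=H^1(\cO)=0$. By Lemma~\ref{la:exchange}(a) and \eqref{eq:hom}, the dual of $\Ext^1(L_i,L_j)$ is $S_{d_i-d_j+1}$ for $i<j$ and $S_{d_i-d_j-5}$ for $i>j$. Since $S_1=0$, the dimensions agree.

Moreover, $\Phi$ maps a nonsplit extension of $C_i$ by $C_j$ to a nonsplit one. If $(d_i,d_j)=(6,1)$, the underlying class is a nonzero multiple of $u^{-1}v^{-1}\in H^1(\cO(-5))$. If $d_j=d_i+1$, the underlying sequence has only the obvious splitting, because $S_1=0$, and this splitting does not preserve $F_i$.

By the five lemma and induction, $\Phi$ is bijective on $\Hom$ and $\Ext^1$ for all iterated extensions of the $C_i$. Consider the hexagons filtered by $C_1,\dots,C_n$, taken in the order of decreasing $\mu_i$. It follows that $\Phi$ is an equivalence from these hexagons to the bundles with HN factors $L_1,\dots,L_n$.

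\medskip

\noindent\textit{Step 2: counting.}
Give such a hexagon a basis $b_1,\dots,b_n$ adapted to its flags, and put $b_{i+n}=b_i$. Among the indices with a given value of $d_i$, the slope $\mu_i$ decreases as $i$ increases. So each member of the filtration meets each $W_s$ in a step of its flag. Hence the filtration exists if and only if $\xi b_i$ is always a combination of the $b_j$ with $d_j=d_i+1$ and $\mu_j>\mu_i$. As $\mu_j-\mu_i=1-6(j-i)/n$, the last condition says $j-i\le r$.

Let $N$ be the space of these maps $\xi$. Let $A$ be the algebra of linear maps of $W$ preserving the $W_s$ and their flags. Then $N$ is an $A$-bimodule, and Step~1 gives
\[
M(\tau_0)=\frac{z}{|A^\times|}=\frac{z}{(q-1)^n|\rad A|},
\]
where $z$ is the number of pairwise commuting triples $(\xi,x,y)\in N\times\rad A\times\rad A$.

Write $e_{ij}$ also for the matrix unit $b_j\mapsto b_i$. The $e_{ij}$ with $i\le j$ and $d_j=d_i$ form a basis of $A$. Under the trace form, the $e_{ij}$ with $d_j=d_i+1$ and $j-i\le r$ form a basis of the dual bimodule $N^*$. Now $d_j=d_i$ implies $j-i\le r$, and $0\le j-i\le r$ implies $d_j-d_i\in\{0,1\}$. Therefore
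\[
J\cong\rad A\oplus N^*,
\]
where $N^*$ is an ideal of square zero.

Two elements $x+a$ and $y+b$ of this algebra commute if and only if $[x,y]=0$ and $[x,b]=[y,a]$. For fixed $x,y$, the cokernel of the map $(a,b)\mapsto[x,b]-[y,a]$ is dual to the space $N^{x,y}$ of those $\xi\in N$ which commute with $x$ and $y$. So the kernel has $|N|\,|N^{x,y}|$ elements. Thus $J$ has $z|N|$ commuting pairs, and $k(1+J)=z/|\rad A|$.
\end{proof}

\begin{lemma}\label{la:bandmod}
If $n$ is a power of a prime $\ell\ge5$, then $k(1+J)\equiv q^r\pmod\ell$.
\end{lemma}

\begin{proof}
This is clear for $r=0$, so let $r\ge1$. The element $t=\sum_{i=1}^ne_{i,i+1}$ is invertible in $\cP$. Conjugation by $t$ induces an automorphism $\sigma$ of $J$ with $\sigma^n=1$. Its fixed points form the commutative algebra with basis $t,t^2,\dots,t^r$. So, modulo $\ell$, the algebra $J$ has $q^r$ elements and $q^{2r}$ commuting pairs. This proves the lemma for $p\ne\ell$.

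Now let $p=\ell$. We must show that $p$ divides $k(1+J)$. The $p$-group $(1+J^r)\rtimes\langle\sigma\rangle$ acts on the conjugacy classes of $1+J$, with the central subgroup $1+J^r$ acting by multiplication. It suffices to show that no class is fixed.

Suppose the class of $1+x$ is fixed, where $x\in\cP_1$. Invariance under $\sigma$ gives an element $g\in(1+\cP_1)t$ with $gxg^{-1}\equiv x$ modulo $\cP_{r+1}$. Hence $[x,g^{-r}]\in\cP_1$. Invariance under $1+e_{0,r}$ gives $y\in\cP_1$ with $[y,x]\equiv e_{0,r}$ modulo $\cP_{r+1}$. The function $\Tr a=\sum_{i=1}^na_{ii}$ is a trace on $\cP$ which vanishes on $\cP_1$. We obtain the contradiction
\[
1=\Tr(g^{-r}e_{0,r})=\Tr(g^{-r}[y,x])=\Tr(y[x,g^{-r}])=0 .\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conjugacy classes of $U_n(q)$}\label{sec:main}

For a weight $w$, let $\cE(w)$ be the set of isomorphism classes of full bundles all of whose HN slopes lie in $[0,1)$. We can now state our main result.

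\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $q$ be any prime power.
\begin{enumerate}
\item[(a)] For every weight $w$, the set $\cE(w)$ is finite and
\[
k(U_n(q))=\sum_{E\in\cE(w)}(q-1)^{n-s(E)}\,k(U(E)).
\]

\item[(b)] For $E\in\cE(w^\circ)$, the nilpotency class of $U(E)$ is less than $n/6$.

\item[(c)] We have $k(U_n(q))=\sum_\tau(q-1)^nM(\tau)$, where $\tau$ runs over the finitely many types. The summands are positive integers and are constant on the orbits of $\Z/n\Z$.

\item[(d)] If $n>1$ is a power of a prime $\ell\ge5$, then
$k(U_n(q))\equiv q^{\lfloor n/6\rfloor}\pmod\ell$.
\end{enumerate}
\end{theorem}

Some comments are in order before the proof. The group $U_n(q)$ has nilpotency class $n-1$. By (b), the groups which replace it are trivial for $n\le6$ and abelian for $n\le12$. Table~\ref{tab:check} compares (d) with the values at $q=2$ of the polynomials computed in \cite{VA,PS}. These computations are not used in the proof.

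\begin{table}[!ht]
\caption{The congruence of Theorem~\ref{thm:main}(d) for $q=2$.}\label{tab:check}
\begin{center}
\begin{tabular}{r|r|c|c}
\hline
\rule{0cm}{0.4cm}$n$ & $k(U_n(2))$ & Residue modulo $n$ & $2^{\lfloor n/6\rfloor}$\\
\hline
\rule{0cm}{0.4cm}$5$ & $61$ & $1$ & $1$\\
$7$ & $1430$ & $2$ & $2$\\
$11$ & $3641288$ & $2$ & $2$\\
$13$ & $352200229$ & $4$ & $4$\\
\hline
\end{tabular}
\end{center}
\end{table}

\noindent\textbf{Example:} For $n=7$ the group $1+J$ is abelian of order $q^7$, and every type other than $\tau_0$ lies in an orbit of length $7$. Accordingly,
\[
k(U_7(q))=q^7+7\,(q^7+4q^6-5q^5-5q^4+5q^3+q^2-q).
\]

\subsection{Proof of Theorem~\ref{thm:main}}

Put $Z(w)=\sum_{E\in\cE(w)}m(E)$. Part (a) says that $(q-1)^nZ(w)=k(U_n(q))$. We check this for one weight and then show that $Z(w)$ is constant.

\medskip

\noindent\textbf{Finiteness.}
Let $E$ be full with HN slopes in $[0,1]$. A direct summand $\cO(d)$ of the underlying bundle is both a subbundle and a quotient. So there are indices $i,j$ with $d+w_i\le1$ and $d+w_j\ge0$. This bounds $d$, locally uniformly in $w$. Each underlying bundle carries only finitely many flags, so $\cE(w)$ is finite.

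\medskip

\noindent\textbf{The initial weight.}
Suppose that $0<w_i<1$ for all $i$. The inequalities just obtained force $d=0$, so the underlying bundle of any $E\in\cE(w)$ is $\cO^n$. Conversely, subbundles of $\cO^n$ have degree at most $0$ and quotients have degree at least $0$. So $\cO^n$ with any complete flag belongs to $\cE(w)$. Thus $\cE(w)$ has a single element, whose automorphism group is $B$. Hence $(q-1)^nZ(w)=k(U_n(q))$.

\medskip

\noindent\textbf{Walls.}
A \textit{wall} is a hyperplane $\sum_{i\in I}w_i=d$, where $d\in\Z$ and $I$ is a nonempty subset of $\{1,\dots,n\}$. The walls form a locally finite arrangement, and each wall determines its set $I$. If a thin bundle with support $I$ has integral slope, then $w$ lies on a wall with this set $I$. Therefore $\cE(w)$ is constant on each chamber.

Adding a small $\varepsilon>0$ to every $w_i$ moves $w$ into a chamber and raises all slopes by $\varepsilon$. By finiteness this does not change $\cE(w)$. The set of weights is open and convex, so it remains to compare two adjacent chambers.

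\medskip

\noindent\textbf{Crossing a wall.}
Let $w$ lie on exactly one wall, with set $I$. Let $w^-$ and $w^+$ be nearby weights on the sides where $\sum_{i\in I}w_i$ is smaller and larger, respectively.

A thin bundle whose $w$-slope is $0$ or $1$ has support $I$. Its slope is therefore smaller for $w^-$ and larger for $w^+$. All strict inequalities between slopes of thin bundles and the numbers $0$ and $1$ persist for $w^\pm$. So, in terms of HN slopes for $w$, the set $\cE(w^-)$ consists of the full bundles with HN slopes in $(0,1]$, and $\cE(w^+)$ of those with HN slopes in $[0,1)$.

The bundles with all HN slopes in $(0,1)$ occur in both sets. Each other member of $\cE(w^-)$ is an extension $0\to T\to E\to Q\to0$ for a unique pair $(T,Q)$ of the following kind. The bundle $T$ is thin and $w$-semistable of slope $1$. The bundle $Q$ is thin with the complementary support, and it is zero or has all HN slopes in $(0,1)$. Every such extension belongs to $\cE(w^-)$.

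In the same way, the other members of $\cE(w^+)$ are the extensions $0\to Q\to E'\to T(-1)\to0$, for the same pairs $(T,Q)$. Comparing slopes gives $\Hom(T,Q)=0$ and $\Hom(Q,T(-1))=0$. By Lemma~\ref{la:exchange}(b) we have $Z(w^-)=Z(w^+)$. This proves (a).

\medskip

\noindent\textbf{The balanced weight.}
Let $E\in\cE(w^\circ)$ and $h=\lceil n/6\rceil$. An element of $R(E)$ maps each $V^{(i)}$ into $V^{(i-1)}$. So a product of $h$ such elements is a morphism $E\to\rho^hE$. By \eqref{eq:rho}, all HN slopes of $\rho^hE$ are negative, and so this morphism is zero. Thus $R(E)^h=0$, and $U(E)$ has class at most $h-1$. This proves (b).

Grouping the elements of $\cE(w^\circ)$ by their HN factors gives $Z(w^\circ)=\sum_\tau M_0(\tau)$. So (c) follows from (a) and Proposition~\ref{prop:rot}.

In the situation of (d), every orbit of types other than $\{\tau_0\}$ has length divisible by $\ell$. Proposition~\ref{prop:band} and Lemma~\ref{la:bandmod} now give
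\[
k(U_n(q))\equiv(q-1)^nM(\tau_0)=k(1+J)\equiv q^{\lfloor n/6\rfloor}\pmod\ell .
\]
The proof of Theorem~\ref{thm:main} is complete. \hfill$\Box$

\subsection{Graded orbits and polynomiality}

We keep the notation of Subsection~\ref{subsec:coad}. A vector $a\in\Z^n$ grades $\F_q^n$, the $i$-th basis vector having degree $a_i$. It thereby grades $\fg$ and $\fb$. Let $B_a$ be the group of elements of degree $0$ in $B$.

\begin{defi}
An element $f\in\fg/\fb$ is \emph{homogeneous} if it has degree $1$ for some $a\in\Z^n$, that is, if $a_i=a_j+1$ whenever $i>j$ and $f_{ij}\ne0$. A $B$-orbit is \emph{graded} if it contains a homogeneous element. Let $G_n(q)$ be the number of graded orbits of indecomposable elements.
\end{defi}

To state a formula for $G_n(q)$ we need the series of T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas \cite{HLV},
\[
\mathbf H(q,t)=(q-1)(1-t)\Log\sum_\lambda
\frac{\tilde H_\lambda[X_1;q,t]\,\tilde H_\lambda[X_2;q,t]\,\tilde H_\lambda[X_3;q,t]}
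{\prod\,(q^{a}-t^{l+1})(q^{a+1}-t^{l})}.
\]
Here $\lambda$ runs over all partitions, $\tilde H_\lambda$ is the modified Macdonald polynomial and $\Log$ is the plethystic logarithm. The product runs over the cells of $\lambda$, with arm length $a$ and leg length $l$. We use the following known result.

\medskip

\noindent\textbf{Theorem} (Mellit \cite{M1}, \cite[Section~7]{M2}; see also \cite[Section~7]{Sch})\textbf{.}
\textit{The coefficient of each monomial in $X_1,X_2,X_3$ in $\mathbf H(q,t)$ lies in $\Z[q,t]$. Consider vector bundles on $\mathbb P^1$ over $\F_q$ with flags at three distinct rational points, and fix the rank, the degree and the dimensions of the steps of the flags. The number of absolutely indecomposable ones does not depend on the degree. It is the coefficient in $\mathbf H(q,1)$ of the monomial whose exponents are the dimensions of the steps.}

\medskip

Specialize $\mathbf H(q,t)$ to $X_1=(1,1)$, $X_2=(1,1,1)$ and $X_3=(x_1,\dots,x_n)$, and let $H_n(q,t)$ be the coefficient of $x_1\cdots x_n$.

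\begin{theorem}\label{thm:graded}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] The graded orbits of indecomposable elements of $\fg/\fb$ are in bijection with the indecomposable full bundles, taken up to isomorphism and twist.

\item[(b)] The number $G_n(q)$ is an integer polynomial in $q$, namely $G_n(q)=\frac n6H_n(q,1)$.

\item[(c)] For every prime power $q$ we have $I_n(q)\equiv G_n(1)\pmod{q-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $f$ have degree $1$ for $a$. Define $E(a,f)$ to be the bundle $\bigoplus_i\cO(a_i)$, with the image of the standard flag under $1+f$. We claim that every full bundle is isomorphic to some $E(a,f)$. We also claim that $E(a,f)\cong E(a',f')$ if and only if $a=a'$ and $f,f'$ lie in the same $B_a$-orbit.

Write the underlying bundle as $V=\bigoplus_d\cO(d)\otimes V_d$, so that $V_\infty=\bigoplus_dV_d$. Put $L=\prod_d\GL(V_d)$. For $m\ge1$ let $N_m$ be the group of maps $1+g$, where $g$ raises degrees by at least $m$. Since $S_1=0$, and evaluation at $\infty$ is nonzero on $S_d$ for $d\ge2$, the image of $\Aut(V)$ in $\GL(V_\infty)$ is $LN_2$.

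Each $N_1$-orbit of complete flags contains exactly one graded flag. This is the associated graded flag for the filtration by the spaces $\bigoplus_{d\ge e}V_d$. Up to $L$, a graded flag is determined by the sequence $a$ of the degrees of its steps. We may take it to be the standard flag, and then its stabilizer in $L$ is $B_a$. The $N_2$-orbits inside its $N_1$-orbit are the elements of
\[
N_1/N_2(N_1\cap B)\cong\fg_1/\fb_1,
\]
where the subscripts on the right denote degree $1$. This proves both claims.

The construction works in the same way for any support, and it respects direct sums. So if $E(a,f)$ is decomposable, then $f$ is decomposable. Conversely, $\End(f)$ is a graded algebra, and its part of degree $0$ has the same diagonals. If $f$ is decomposable, this part contains an idempotent other than $0$ and $1$. After conjugation by $B_a$ the idempotent is diagonal, and it decomposes $E(a,f)$.

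Finally, let $f$ and $f'$ be indecomposable of degree $1$ for $a$ and $a'$, and suppose that $g\in B$ conjugates $f$ to $f'$. Split $g=\sum g_m$ and $g^{-1}=\sum h_m$ into homogeneous components for the two gradings. Each component is upper triangular and intertwines $f$ and $f'$ modulo $\fb$. We have $\sum_mh_{-m}g_m=1$ in the local algebra $\End(f)$. So some $g_m$ is invertible. Hence $a'-a$ is constant, and $f,f'$ lie in the same $B_a$-orbit. Adding a constant to $a$ twists $E(a,f)$, so (a) follows.

\smallskip

(b) By (Y3), full bundles are bundles of rank $n$ on $\mathbb P^1$ with a flag of two steps, a flag of three steps and a complete flag. The indecomposable ones are absolutely indecomposable. Twisting acts freely on their numerical data, that is, on the degree and the dimensions of the steps, and it has finitely many orbits. By (a) and Mellit's theorem, $G_n(q)$ is a sum of integer polynomials, one for each orbit.

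Twisting by $\cO(6)$ keeps the dimensions of the steps and raises the degree on $\mathbb P^1$ by $n$. So there are $nH_n(q,1)$ indecomposable full bundles up to twists by $\cO(6)$. Dividing by $6$ gives the formula.

\smallskip

(c) For $f\in\fg/\fb$ let $\Gamma(f)$ be the graph on $\{1,\dots,n\}$ whose edges are the pairs $(i,j)$ with $i>j$ and $f_{ij}\ne0$. If $f$ is indecomposable, then $\Gamma(f)$ is connected. So the orbit of $f$ under the diagonal group $D\subseteq B$ has $(q-1)^{n-1}$ elements. Let $\nu$ be the number of $D$-orbits of homogeneous indecomposable elements. We show that $G_n(q)$ and $I_n(q)$ are both congruent to $\nu$ modulo $q-1$.

By connectedness, a homogeneous indecomposable $f$ determines $a$ up to a constant. By the proof of (a), the homogeneous elements in the $B$-orbit of $f$ form a single $B_a$-orbit. Its length is $(q-1)^{n-1}$ times a power of $q$. So the number of $D$-orbits in it is a power of $q$, and $G_n(q)\equiv\nu\pmod{q-1}$.

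For any indecomposable $f$, write the length of its $B$-orbit as $(q-1)^{n-1}q^{e(f)}$. Then
\begin{equation}\label{eq:I}
(q-1)^{n-1}I_n(q)=\sum_{f\text{ indecomposable}}q^{-e(f)}\qquad\text{in }\Z[1/q].
\end{equation}
Fix a connected graph $\Gamma$. The torus $\mathbb G_m^n\times\mathbb G_m$ acts on the elements with this graph by $f_{ij}\mapsto z\,t_it_j^{-1}f_{ij}$. Indecomposability and $e(f)$ are given by dimensions which do not change under field extensions. Both are preserved by this action over $\overline{\F}_q$.

Suppose that the elements with graph $\Gamma$ are not homogeneous. Let $(c_1,\dots,c_n;c)$ be a cocharacter acting trivially, so that $c_i-c_j=-c$ on all edges. If $c\ne0$, the numbers $-c_i/c$ would have integral differences and would make the elements homogeneous. So $c=0$, and all $c_i$ are equal. Hence the image of the torus is a split torus of dimension $n$. Its $(q-1)^n$ rational points act freely on the elements with graph $\Gamma$. These elements therefore contribute a multiple of $(q-1)^n$ to \eqref{eq:I}.

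Each $D$-orbit of homogeneous indecomposable elements contributes $(q-1)^{n-1}q^{-e(f)}$. Dividing \eqref{eq:I} by $(q-1)^{n-1}$ gives $I_n(q)\equiv\nu\pmod{q-1}$. By (b) we have $G_n(q)\equiv G_n(1)\pmod{q-1}$, and (c) follows.
\end{proof}

\begin{corollary}\label{cor:min}
Suppose that Higman's conjecture holds for all $m<n$. Then there is an integer polynomial $P$ such that
\[
k(U_n(q))\equiv P(q)\pmod{(q-1)^n}
\]
for all prime powers $q$. By \cite{PS}, this applies to $n=17$.
\end{corollary}

\begin{proof}
By hypothesis, every term of \eqref{eq:exp} other than $(q-1)^{n-1}I_n(q)$ is an integer polynomial. Apply Theorem~\ref{thm:graded}(c) to the remaining term.
\end{proof}

\noindent\textbf{Remark:} Formula \eqref{eq:exp} alone gives the modulus $(q-1)^{n-1}$, whose exponent is the rank of the root system $A_{n-1}$. The additional factor $q-1$ does not extend to all Lie types. The class numbers obtained in \cite{HLM} for type $D_4$ are
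\[
2q^5+5q^4-4q^3-4q^2+2q\qquad\text{and}\qquad 2q^5+8q^4-16q^3+14q^2-10q+3
\]
for odd and even $q$, respectively. They differ by $3(q-1)^4$, and the exponent $4$ is the rank. Corollary~\ref{cor:min} shows that a smallest counterexample to Higman's conjecture, if there is one, cannot be of this form.

\begin{thebibliography}{99}

\bibitem{GL} W.~Geigle and H.~Lenzing, \textit{A class of weighted projective curves arising in representation theory of finite-dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem{GR} S.M.~Goodwin and G.~R\"ohrle, \textit{Calculating conjugacy classes in Sylow $p$-subgroups of finite Chevalley groups}, J. Algebra 321 (2009).

\bibitem{HP} Z.~Halasi and P.P.~P\'alfy, \textit{The number of conjugacy classes in pattern groups is not a polynomial function}, J. Group Theory 14 (2011), 841--854.

\bibitem{HLV} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \textit{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011).

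\bibitem{Higman} G.~Higman, \textit{Enumerating $p$-groups. I. Inequalities}, Proc. London Math. Soc. (3) 10 (1960), 24--30.

\bibitem{HR} L.~Hille and G.~R\"ohrle, \textit{A classification of parabolic subgroups of classical groups with a finite number of orbits on the unipotent radical}, Transform. Groups 4 (1999).

\bibitem{HLM} F.~Himstedt, T.~Le and K.~Magaard, \textit{Characters of the Sylow $p$-subgroups of the Chevalley groups $D_4(p^n)$}, J. Algebra 332 (2011).

\bibitem{KLM} D.~Kussin, H.~Lenzing and H.~Meltzer, \textit{Nilpotent operators and weighted projective lines}, J. Reine Angew. Math. 685 (2013); arXiv:1002.3797.

\bibitem{Lenzing} H.~Lenzing, \textit{Representations of finite-dimensional algebras and singularity theory}, in: Trends in Ring Theory, CMS Conf. Proc. 22, Amer. Math. Soc., 1998.

\bibitem{Lim} M.Y.~Lim, \textit{Maximizing the sum of arcs and chains in $3$-noncrossing set partitions}, arXiv:2612.04923.

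\bibitem{MS} V.B.~Mehta and C.S.~Seshadri, \textit{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980).

\bibitem{M1} A.~Mellit, \textit{Integrality of Hausel--Letellier--Villegas kernels}, Duke Math. J. 167 (2018).

\bibitem{M2} A.~Mellit, \textit{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. (2) 192 (2020); arXiv:1710.04513.

\bibitem{PS} I.~Pak and A.~Soffer, \textit{On Higman's $k(U_n(\F_q))$ conjecture}, arXiv:1507.00411.

\bibitem{RZ} C.M.~Ringel and P.~Zhang, \textit{From submodule categories to preprojective algebras}, Math. Z. 278 (2014).

\bibitem{Sch} O.~Schiffmann, \textit{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. (2) 183 (2016); arXiv:1406.3839.

\bibitem{VA} A.~Vera-L\'opez and J.M.~Arregi, \textit{Conjugacy classes in unitriangular matrices}, Linear Algebra Appl. 370 (2003), 85--124.

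\end{thebibliography}

\end{document}
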